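\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
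\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Ch}{SS}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\title[Hodge Conjecture for twisted pairs and Quot schemes]{The generalized Hodge Conjecture for moduli spaces of twisted pairs and for Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a vector bundle on a smooth complex projective curve $C$ of genus $g\geq 2$. A $V$-pair is a vector bundle $E$ with a section of $E\ox V$. Stability of $V$-pairs depends on a parameter $\tau$, and for large $\tau$ the moduli spaces are the Quot schemes of $V$. We prove the generalized Hodge Conjecture for these moduli spaces, in all ranks and degrees, when $C$ and $V$ are very general and $\tau>2g-2-\mu(V)$ is non-critical. In particular it holds for every Quot scheme of $V$. In contrast with the moduli spaces of ordinary pairs, these varieties need not be motivated by $C$. We show that their cohomology is built from that of $C$ and from finitely many irreducible variations of Hodge structure, each of which contains a holomorphic form of top degree on a Quot scheme.
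\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth complex projective curve $C$ of genus $g\geq 2$, with canonical bundle $K$, and a vector bundle $V$ on $C$ of rank $n\geq1$ and degree $d$. A \emph{$V$-pair} $(E,\phi)$ is a vector bundle $E$ with a section $\phi\in H^0(E\ox V)$. For a non-critical real number $\tau$, the $\tau$-stable $V$-pairs of rank $r$ and degree $m$ have a projective moduli space $\frM_\tau(V;r,m)$. For $\tau\gg0$, stability says that $\phi:E^\vee\to V$ is injective. We then recover Grothendieck's scheme $\Quot_\beta(V)$ of subsheaves of $V$ of rank $k$ and degree $e$, where $\beta=(k,e)=(r,-m)$. Its expected dimension is
\[
\delta(\beta)=kd-ne-k(n-k)(g-1).
\]

The case $n=1$ is that of Bradlow pairs. Mu\~noz, Oliveira and S\'anchez \cite{MOS} showed that for $r\leq4$ these moduli spaces are \emph{motivated by $C$}, that is, their classes lie in the completed ring of motives generated by $C$. They deduced the Hodge Conjecture for a very general curve. Mozgovoy and Reineke \cite{MR} computed the classes for all $r$. The moduli spaces of stable bundles of coprime rank and degree \cite{dB} and the Quot schemes of torsion quotients \cite{BFP} are also motivated by $C$. For $n\geq2$ this is no longer true in general, because the Hodge structures vary with $V$. We prove that the conjecture holds all the same.

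\begin{theorem}\label{thm:main}
Suppose that all powers of $C$ satisfy the generalized Hodge Conjecture, as is the case for a very general curve. Let $V$ be a very general bundle of any rank $n$ and degree $d$. Then the generalized Hodge Conjecture holds for
\begin{enumerate}
\item the moduli spaces $\frM_\tau(V;r,m)$, for all $r\geq1$, all $m\in\ZZ$ and all non-critical $\tau>2g-2-d/n$;
\item all the Quot schemes $\Quot_\beta(V)$.
\end{enumerate}
\end{theorem}

``Very general'' excludes countably many proper closed subsets of the relevant moduli space. The bound on $\tau$ guarantees that the moduli space is smooth for general $V$. For the hypothesis on $C$ see \cite{Haz} and \cite[Proposition 2.4]{MOS}. According to the recent preprint \cite{OA}, which we do not use, it also holds whenever the Jacobian of $C$ has complex multiplication.

\medskip

The proof rests on a description of the cohomology that does not come from $C$. Let $\cW$ be the finite set of those $\beta=(k,e)$ for which
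\begin{equation}\label{eqn:W}
0<k<n,\qquad 0\leq\delta(\beta)\leq \min(k,n-k)^2\,(g-1),
\end{equation}
the last inequality being strict if $2k>n$. As $V$ moves in a dense open set of bundles, the cohomology groups of the spaces above form variations of Hodge structure.

\begin{theorem}\label{thm:structure}
Let $C$ be any curve of genus $g\geq2$. For each $\beta\in\cW$ there is a sub-variation $\bP_\beta\subset H^{\delta(\beta)}(\Quot_\beta(V),\QQ)$ which contains a non-zero holomorphic form of top degree. The underlying local systems are absolutely irreducible, non-trivial and pairwise non-isomorphic. For each of the spaces $X$ listed in Theorem \ref{thm:main},
\[
H^i(X,\QQ)\cong U_0\oplus\bigoplus_{\beta\in\cW}\bP_\beta\ox U_\beta ,
\]
where $U_0$ and the $U_\beta$ are constant Hodge structures in the Tannakian category generated by $H^1(C)$.
\end{theorem}

\begin{corollary}\label{cor:not}
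If $\beta\in\cW$, $\delta(\beta)>0$ and $V$ is very general, then $\Quot_\beta(V)$ is not motivated by $C$.
\end{corollary}

There are three steps. First we find the local systems that can occur. They are summands of Laumon's Eisenstein sheaves \cite{La3}, and we use the Fourier transform of \cite{La2} in an induction modelled on that of Lusztig \cite{Lu}. (For the classification of Eisenstein sheaves and their singular supports, see \cite{Hen} in genus one, and the preprint \cite{EHC}. We need only a special case, which we prove.) The second step is the essential one. We construct a canonical section that does not vanish at a chosen critical point, and deduce that each local system contains a holomorphic form of top degree on a suitable Quot scheme. Hence all the coniveau predicted by Hodge theory is carried by the constant factors $U_\beta$. Finally, following the idea of Voisin \cite{Vo} of working on the fibre product of two families, we show that these factors come from powers of $C$ through algebraic correspondences.

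\section{Coniveau and holomorphic forms}\label{sec:HC}

\subsection{The generalized Hodge Conjecture}

Cohomology has rational coefficients unless we say otherwise. Let $X$ be smooth and projective. We write $\cF^cH^i(X)$ for the largest Hodge sub-structure contained in $F^cH^i(X,\CC)$, and $\cN^cH^i(X)$ for the space of classes that vanish outside a closed subset of codimension at least $c$. One has $\cN^c\subset\cF^c$, and the generalized Hodge Conjecture asserts equality for all $i$ and $c$. A map $H^i(Y)\to H^{i+2s}(X)$ induced by an algebraic correspondence sends $\cN^c$ into $\cN^{c+s}$ \cite{AK}.

Let $f:\cX\to B$ be smooth and projective, with $B$ smooth and irreducible. A point $b\in B$ is \emph{Hodge generic} if all Hodge tensors of $H^*(\cX_b)$ stay Hodge under parallel transport. A very general point is Hodge generic \cite{CDK}. At such a point a Hodge sub-structure is transported to Hodge sub-structures with the same Hodge numbers. Therefore $\cF^cH^i(\cX_b)$ is stable under monodromy.

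\subsection{Varieties spanned by a curve}

For a variety $Z$, the \emph{pure part} of its Borel--Moore homology is $\bigoplus_jW_{-j}H^{BM}_j(Z)$. If $Z$ is smooth, it is identified with $\bigoplus_iW_iH^i(Z)$.

\begin{definition}
The variety $Z$ is \emph{spanned by $C$} if its pure part is spanned by the classes $\pr_{Z*}(\pr_{C^a}^*u\cap[\Gamma])$, where $a\geq0$, $u\in H^*(C^a)$, and $\Gamma\subset C^a\x Z$ is a closed subvariety.
\end{definition}

\begin{lemma}\label{lem:spanned}
\begin{enumerate}
\item If a closed subset $Z'\subset Z$ and its complement are spanned by $C$, then so is $Z$.
\item Let $Z\to B$ be smooth and projective, with $B$ smooth and irreducible, and let $Z$ be spanned by $C$. Then $H^i(Z_b)^{\pi_1(B)}$ is the image of a morphism of Hodge structures
\[
\bigoplus_jH^{i-2s_j}(C^{a_j})(-s_j)\to H^i(Z_b)
\]
induced by algebraic correspondences. If the powers of $C$ satisfy the generalized Hodge Conjecture, then $H^i(Z_b)^{\pi_1(B)}\cap\cF^c\subset\cN^c$.
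\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $H_j^{BM}(Z')\to H_j^{BM}(Z)\to H_j^{BM}(Z\setminus Z')$ remains exact on pure parts. Subvarieties of $C^a\x(Z\setminus Z')$ extend by taking closures, and (1) follows.

By \cite[Th\'eor\`eme 4.1.1]{De}, $W_iH^i(Z)$ surjects onto the invariants. Restricting the correspondences to $Z_b$ gives the first claim of (2). By semisimplicity, a Hodge sub-structure of the invariants contained in $F^c$ lifts to $\bigoplus_j\cF^{c-s_j}H^{i-2s_j}(C^{a_j})$. By hypothesis we may replace $\cF$ by $\cN$ here, so the image lies in $\cN^c$.
\end{proof}

The next criterion explains the role of the holomorphic forms in Theorem \ref{thm:structure}.

\begin{proposition}\label{prop:criterion}
Let $f:\cX\to B$ and $h:\cY\to B$ be smooth and projective, with $h$ of pure relative dimension $\delta$. Let $\bP\subset R^\delta h_*\QQ$ be a sub-variation with absolutely irreducible monodromy and $\bP^{\delta,0}\neq0$. Suppose that $\cY\x_B\cX$ is spanned by $C$. Let $b\in B$ be Hodge generic for $f$, and put $X=\cX_b$.
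\begin{enumerate}
\item The Hodge structure $U=\Hom_{\pi_1(B)}(\bP_b,H^i(X))$ lies in the Tannakian category generated by $H^1(C)$.
\item If the powers of $C$ satisfy the generalized Hodge Conjecture, then the $\bP$-isotypic part of $\cF^cH^i(X)$ is contained in $\cN^cH^i(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Y=\cY_b$. Since $\bP$ is a direct summand of $R^\delta h_*\QQ$, Poincar\'e duality on $Y$ makes $U(-\delta)$ a Hodge sub-structure of $H^{\delta+i}(Y\x X)^{\pi_1(B)}$. Lemma \ref{lem:spanned} gives (1).

The isotypic part in (2) is $\bP_b\ox U'$ for a Hodge sub-structure $U'\subset U$. The space $\bP_b^{0,\delta}\ox U'^{\,p,q}$ has type $(p,q+\delta)$, and $\bP^{0,\delta}_b\neq0$. Hence $U'_\CC\subset F^c$, and so $U'(-\delta)\subset\cF^{c+\delta}H^{\delta+i}(Y\x X)$. By Lemma \ref{lem:spanned}, it vanishes outside a closed subset $T\subset Y\x X$ of codimension at least $c+\delta$. Then the image of each $u\in U'$ vanishes on $X\setminus\pr_X(T)$, and $\pr_X(T)$ has codimension at least $c$.
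\end{proof}

\subsection{Detecting holomorphic forms}

We write $\Ch$ for the singular support of a constructible complex or of a $D$-module. Let $\pi:M\to B$ be a projective morphism of smooth varieties, and let $N=\dim M$. By Saito \cite[Th\'eor\`eme 5.3.1]{Sa}, the direct image of the filtered right $D$-module $\omega_M$ is strict, and its cohomology $\cM=\cH^0\pi_+\omega_M$ underlies a pure Hodge module. The corresponding perverse sheaf is ${}^p\cH^0(R\pi_*\QQ[N])$, and the first step of the filtration is $F_{-N}\cM=\pi_*\omega_M$. Where $\pi$ is smooth of relative dimension $\delta$, this step is $\omega_B$ tensored with the bundle of holomorphic $\delta$-forms on the fibres.

\begin{lemma}\label{lem:micro}
Let $\xi\in T_b^*B$, and suppose that there is exactly one point $x\in\pi^{-1}(b)$ with $d\pi_x^*\xi=0$.
\begin{enumerate}
\item We have $\xi\in\Ch(\cM)$.
\item Let $\cM=\cM'\oplus\cM''$ as Hodge modules, with $\xi\notin\Ch(\cM'')$. If some $\sigma\in H^0(M,\omega_M)$ is non-zero at $x$, then $F_{-N}\cM'\neq0$.
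\end{enumerate}
\end{lemma}

\begin{proof}
Consider $T^*M\xleftarrow{\ \kappa\ }M\x_BT^*B\xrightarrow{\ \rho\ }T^*B$ and the zero section $i:M\to T^*M$. Strictness and Laumon's formula \cite[2.3.2]{La1} give an isomorphism of coherent sheaves on $T^*B$,
\[
\gr^F\cM\cong\cH^0\big(R\rho_*L\kappa^*i_*\omega_M\big).
\]
The complex $L\kappa^*i_*\omega_M$ is supported on $Z=\kappa^{-1}(i(M))$, and its cohomology in degree zero is $\omega_M\ox\cO_Z$. The proper map $\rho|_Z$ has a single point over $\xi$, so it is finite over a neighbourhood of $\xi$. There $\gr^F\cM=\rho_*(\omega_M\ox\cO_Z)$, which proves (1). The section $\sigma\in F_{-N}\cM=\gr^F_{-N}\cM$ corresponds to $\sigma|_Z$, whose germ at $\xi$ is non-zero. As $\gr^F\cM''$ vanishes near $\xi$, the component of $\sigma$ in $\cM'$ is non-zero.
\end{proof}

\section{Moduli spaces of twisted pairs and Quot schemes}\label{sec:moduli}

\subsection{Stacks of sheaves}

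The \emph{class} of a coherent sheaf on $C$ is the pair formed by its rank and its degree. Let $\Coh_\alpha$ be the stack of sheaves of class $\alpha=(n,d)$, and let $\Bun_\alpha$ be the open substack of bundles. The stack $\Coh_\alpha$ is smooth and irreducible, and its cotangent space at $A$ is $\Hom(A,A\ox K)$.

A \emph{chart} is a non-empty open subset $B$ of the variety which parametrizes bundles $V$ of class $\alpha$, with $V(l)$ globally generated and $H^1(V(l))=0$, together with a basis of $H^0(V(l))$. Here $l$ is any integer. A chart is smooth, irreducible and quasi-projective, and it is open in a vector bundle over an open substack of $\Bun_\alpha$. Every bundle lies in the image of some chart.

For $\beta=(k,e)$, let $\cQ_\beta$ be the stack of sheaves $A$ of class $\alpha$ with a subsheaf $S$ of class $\beta$. The map
\[
\pi_\beta:\cQ_\beta\to\Coh_\alpha
\]
is projective, with fibres $\Quot_\beta(A)$. Extensions of sheaves on $C$ form a vector bundle stack \cite[Section 3]{GHS}. In particular $\cQ_\beta$ is a vector bundle stack over $\Coh_\beta\x\Coh_{\alpha-\beta}$, so it is smooth and irreducible (or empty). If $\chi$ denotes the Euler form, then
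\begin{equation}\label{eqn:chi}
\chi(\beta,\alpha-\beta)=\delta(\beta),\qquad \chi(\beta,\alpha)=\delta(\beta)-k^2(g-1).
\end{equation}

We shall use Hirschowitz's theorem \cite[Theorem 1.2]{RT}: for general bundles $S$ and $G$ of given classes, one of $\Hom(S,G)$ and $\Ext^1(S,G)$ vanishes. It implies that, for $0<k<n$, the map $\pi_\beta$ is dominant if and only if $\delta(\beta)\geq0$. Indeed, $\pi_\beta$ is smooth at $S\subset S\oplus G$ when $\Ext^1(S,G)=0$.

\subsection{Critical values and flips}

A $V$-pair $(E,\phi)$ is \emph{$\tau$-semistable} if
\begin{itemize}
\item $\mu(E')\leq\tau$ for every non-zero subbundle $E'\subset E$;
\item $\mu(E/E')\geq\tau$ for every subbundle $E'\neq E$ with $\phi\in H^0(E'\ox V)$.
\end{itemize}
We call $\tau$ \emph{critical} (for the rank $r$) if it is a fraction with denominator at most $r$. For non-critical $\tau$ the inequalities are strict, and the pairs have no automorphisms. They are the duals of the stable framed modules $E^\vee\to V$ of \cite{HL}, with parameter $r\tau-m$, and have a fine projective moduli space $\frM_\tau(V;r,m)$. In rank zero the moduli space is a point.

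\begin{proposition}\label{prop:flips}
Let $\tau>2g-2-d/n$ be non-critical. Over a small enough chart $B$, the spaces $\frM_\tau(V;r,m)$ form a smooth projective family $f:\cX\to B$. Every irreducible local system that occurs in $R^if_*\CC$ also occurs in $R^j\pi_{\beta*}\CC$, for some $j$ and $\beta$.
\end{proposition}

\begin{proof}
We may assume that the bundles $V$ in $B$ are semistable. View $\phi$ as a map $V^\vee\to E$. The obstruction space to deforming the triple $(V,E,\phi)$ is dual to the space of maps $\psi:E\to V^\vee\ox K$ with $\psi\phi=0$ and $\phi\psi=0$ \cite[Section 3]{BGG}. The image of a non-zero such $\psi$ would have slope at least $\tau$ and at most $2g-2-d/n$. So $\cX$ is smooth, and $f$ is smooth after shrinking $B$.

Every quotient bundle of $V^\vee$ has slope at least $-d/n$. It follows that, for $\tau\gg0$, a pair is semistable exactly when $\phi$ is generically surjective. Then $\frM_\tau(V;r,m)=\Quot_{(r,-m)}(V)$. We use induction on $r$. It is enough to show that the last assertion is preserved on crossing a critical value $\tau_c>2g-2-d/n$. Write $\tau_c^\pm=\tau_c\pm\epsilon$.

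The stack of $\tau_c$-semistable pairs over $B$ has two finite stratifications. In the first one, a pair is written as $0\to E'\to E\to G\to0$, where $G$ is the largest quotient bundle of slope $\tau_c$ that kills $\phi$. Then $G$ is semistable, and $(E',\phi)$ is $\tau_c^+$-semistable. In the second one, it is written as $0\to G\to E\to E'\to0$, where $G$ is the largest subbundle of slope $\tau_c$. Then $G$ is semistable, and the quotient pair $(E',\phi')$ is $\tau_c^-$-semistable. Conversely, all such extensions are $\tau_c$-semistable.

The extensions are governed by $R\Hom(G,E')$ in the first case, and by $R\Hom(\mathrm{Cone}(\phi'),G)$ in the second. The latter complex has no cohomology in degree two, because this cohomology is $\Ext^1(\ker\phi',G)$, and $\mu(G)>\mu(V^\vee\ox K)$. So each stratum is a vector bundle stack over the product of a family of spaces $\frM_{\tau_c^\pm}(V;r',m')$ with a stack of semistable bundles that does not depend on $V$. The open strata, where $G=0$, are the two families that we want to compare, and all other strata have $r'<r$. The long exact sequences for direct images with compact support finish the proof.
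\end{proof}

\subsection{Fibre products}

\begin{proposition}\label{prop:fibre}
Let $\cX\to B$ be as in Proposition \ref{prop:flips}, and let $\cY=B\x_{\Coh_\alpha}\cQ_\beta$. Then $\cY\x_B\cX$ is spanned by $C$.
\end{proposition}

\begin{proof}
A point of $\cY\x_B\cX$ gives a subsheaf $S\subset V$ and a map $\phi:E^\vee\to V$. Let $J$ be the image of $\phi$, and let $I=S\cap J$. Take the flattening stratification for $V/J$, and refine it by the flattening stratification for $V/(S+J)$. By semicontinuity, the strata can be ordered so that each is open in the union of itself and the following ones. By Lemma \ref{lem:spanned}, it is enough to treat one stratum $Z$.

The five sheaves
\[
I,\qquad S/I,\qquad J/I,\qquad V/(S+J),\qquad \ker\phi
\]
are flat over $Z$, and define a map from $Z$ to a product $\Pi$ of five stacks of coherent sheaves. Starting from these sheaves, we recover $S$ and $J$ as extensions, $S+J$ as their push-out along $I$, and then $V$ and $E^\vee$ as extensions. Local freeness and stability are open conditions, and $B$ is open in a vector bundle. So $Z\to\Pi$ is a composition of vector bundle stacks and open immersions. Hence $Z$ is smooth, and $W_iH^i(Z)$ is contained in the image of $H^i(\Pi)$.

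By \cite{Hei}, $H^*(\Pi)$ is generated by the K\"unneth components of the Chern classes of the universal sheaves. On $Z$, a product of $a$ such components is the image of a class in $H^*(C^a)$ under a product of Chern classes of sheaves on $C^a\x Z$. This is an algebraic correspondence.
\end{proof}

\section{Constituents of rank zero}\label{sec:zero}

In this section and the next one, sheaves have complex coefficients. Put
\[
\Eis_\beta=R\pi_{\beta*}\CC[\dim\cQ_\beta],
\]
which is zero if $\cQ_\beta$ is empty. By the decomposition theorem \cite{BBD}, this is a sum of shifts of simple perverse sheaves on $\Coh_\alpha$. The simple perverse sheaves that appear for some $\beta$ will be called \emph{constituents}. For any complex $\mathsf E$, let $[\mathsf E:P]$ be the multiplicity of a simple perverse sheaf $P$ as a composition factor of $\bigoplus_i{}^p\cH^i(\mathsf E)$. Recall that, up to shift, pull-back by a smooth surjection with connected fibres preserves simple perverse sheaves and keeps non-isomorphic ones distinct \cite[4.2.5, 4.2.6]{BBD}.

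\begin{definition}
Write $(k,e)\prec(k',e')$ if $k<k'$, or if $k=k'$ and $e>e'$. The \emph{type} of a constituent $P$ is the least $\beta=(k,e)$ with $[\Eis_\beta:P]\neq0$. We call $k$ the \emph{rank} of $P$.
\end{definition}

The type exists because the subsheaves of a fixed sheaf have bounded degree from above. The cokernel of $d\pi_\beta$ at $S\subset A$ is $\Ext^1(S,A/S)$. So a covector $\theta\in\Hom(A,A\ox K)$ satisfies $d\pi_\beta^*\theta=0$ at this point if and only if
\begin{equation}\label{eqn:critical}
\theta(S)=0,\qquad \theta(A)\subset S\ox K.
\end{equation}
As $\pi_\beta$ is proper, every $(A,\theta)\in\Ch(\Eis_\beta)$ satisfies \eqref{eqn:critical} for some $S$ of class $\beta$. In particular $\theta^2=0$, and $\theta$ has rank at most $k$.

Let $n>0$. Denote by $Y_t\subset\Coh_\alpha$ the locally closed substack of sheaves whose torsion has length $t$, and by $I_t$ the intersection complex of its closure. The image of $\pi_{(0,t)}$ consists of sheaves with torsion of length at least $t$, and $\pi_{(0,t)}$ is an isomorphism over $Y_t$. Therefore $I_t$ is a constituent of type $(0,t)$, and $[\Eis_{(0,t)}:I_t]=1$.

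\begin{proposition}\label{prop:zero}
Let $n>0$, and let $P$ be a constituent on $\Coh_\alpha$. Then either $P=I_t$ for some $t\geq0$, or $\Ch(P)$ contains a point $(V,\theta)$ with $V$ a bundle and $\theta\neq0$.
\end{proposition}

\begin{proof}
Suppose that the second alternative fails. Let $Y_t$ contain the generic point of the support of $P$. Then $P$ is the intermediate extension of a simple perverse sheaf $P_0$ on $Y_t$. Sending $A$ to $(A/T,T)$, where $T$ is the torsion of $A$, makes $Y_t$ a gerbe over $\Bun_{(n,d-t)}\x\Coh_{(0,t)}$ with vector groups as stabilizers. So we may regard $P_0$ as a sheaf on this product.

\medskip\noindent\textbf{Step 1.} \emph{$P_0$ is a local system, up to shift.} For $t=0$ this is our assumption, so let $t>0$. Write $A=V\oplus T$. A covector at $A$ has components $\theta_V$, $\theta_T$ and $u:V\to T\ox K$, and the conormal space to $Y_t$ is the space of all $u$. If $(\theta_V,\theta_T)\in\Ch(P_0)$, then $(\theta_V,\theta_T,u)\in\Ch(P)$ for every $u$. Hence $\theta_V^2=0$, and
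\[
u\,\theta_V+\theta_T\,u=0\qquad\text{for all }u.
\]
Near the support of $T$, choose a nowhere vanishing section $v$ of $\ker\theta_V$. Since $u(v)$ is arbitrary, $\theta_T=0$. Then $u\theta_V=0$ for all $u$, so $\theta_V$ vanishes on the support of $T$.

Thus the Lagrangian $\Ch(P_0)$ lies in the locus $\theta_T=0$. It is therefore the product of a subset of $T^*\Bun_{(n,d-t)}$ with the whole zero section over $\Coh_{(0,t)}$. So $\theta_V$ vanishes on the support of every $T$, that is, $\theta_V=0$.

\medskip\noindent\textbf{Step 2.} \emph{$P_0$ is trivial.} Choose $d_1,\ldots,d_n$ with sum $d-t$ and $d_i>d_{i+1}+2g-2$. Consider the family of sheaves
\[
A=\cO_{x_1}\oplus\cdots\oplus\cO_{x_t}\oplus L_1\oplus\cdots\oplus L_n
\]
over $\Sigma=(C^t\setminus\Delta)\x\prod_i\Pic^{d_i}C$, where $\Delta$ is the big diagonal. The map $\pi_1(\Sigma)\to\pi_1(Y_t)$ is surjective. Indeed, the determinant identifies the fundamental group of $\Bun_{(n,d-t)}$ with that of $\Pic^{d-t}C$ \cite[Section 2]{AB}. Also $\pi_1(C^t\setminus\Delta)$ surjects onto $\pi_1(\Sym^tC)$, and $\Sym^tC$ is open in the vector bundle over $\Coh_{(0,t)}$ with fibre $H^0(T)$.

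Let $A_0$ be the torsion of $A$, and put $A_i=A_{i-1}\oplus L_i$. A subsheaf $S\subset A$ has graded pieces $S_0\subset A_0$ and $S_i\subset L_i$. The first one is given by a subset of $\{1,\ldots,t\}$, and each of the others is zero or of the form $L_i(-D_i)$. Given $S\cap A_{i-1}$ and $S_i$, the choices of $S\cap A_i$ form the space $\Hom(S_i,A_{i-1}/(S\cap A_{i-1}))$. The corresponding $\Ext^1$ vanishes, by our choice of degrees. So the relative Quot scheme over $\Sigma$ is stratified by iterated vector bundles over products of $\Sigma$ with symmetric powers of $C$. The cohomology sheaves of $\Eis_\beta$ on $\Sigma$ are therefore successive extensions of constant sheaves. Hence the irreducible local system $P_0$ has unipotent monodromy, and so it is trivial.
\end{proof}

\section{Constituents of positive rank}\label{sec:positive}

We use the Fourier--Sato transform $\Phi$ of monodromic complexes on a vector bundle $\cE$ \cite[Sections 3.7 and 10.3]{KS}. It is an equivalence, it preserves perversity up to shift, and it commutes with pull-back and with compactly supported direct image along maps of bases. It exchanges complexes pulled back from the base with complexes supported on the zero section. If $u$ is a linear map from another vector bundle to $\cE$, then $\Phi(Ru_!\CC)$ is a shift of the constant sheaf on $\ker u^t$.

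\begin{lemma}\label{lem:fourier}
Let $P$ be a constituent of positive rank on $\Coh_\alpha$. Let $L$ be a line bundle of sufficiently negative degree, and let $\varepsilon$ and $\varepsilon'$ be the classes of $L$ and $L'=L\ox K^{-1}$. Then there is a constituent $P'$ on $\Coh_{\alpha-\varepsilon-\varepsilon'}$ such that
\[
[\Eis_\beta:P]=[\Eis_{\beta-\varepsilon'}:P']\qquad\text{for all }\beta .
\]
For a given $L$, the constituent $P'$ determines $P$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:zero}, $\Ch(P)$ contains a point $(V_0,\theta)$ with $V_0$ a bundle and $\theta\neq0$. As $\theta^2=0$, we have $n\geq2$.

Let $\cB\subset\Bun_{\alpha-\varepsilon}$ be the open substack of bundles $W$ with $\Ext^1(L,W)=0$. These also satisfy $\Hom(W,L)=0$. The extensions
\[
0\to L\to V\to W\to0
\]
form a vector bundle $\cE\to\cB$, whose dual has fibre $\Hom(L',W)$. There are maps
\[
p:\cE\to\Bun_\alpha,\qquad q:\cE^\vee\setminus0\to\Coh_{\alpha-\varepsilon-\varepsilon'},
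\]
given by $V$ and by the cokernel of $\eta:L'\to W$. The map $q$ is smooth with irreducible fibres over its image, since $\cE^\vee\setminus0$ is open in the stack of extensions by $L'$. The same holds for $p$ on the open set $\cE^\circ$ where $\Ext^1(L,V)=0$, since $\cE^\circ$ is open in the vector bundle with fibre $\Hom(L,V)$. The complexes $p^*\Eis_\beta$ are monodromic.

\medskip\noindent\textbf{Step 1.} We claim that, up to shift,
\begin{equation}\label{eqn:fourier}
\Phi(p^*\Eis_\beta)|_{\cE^\vee\setminus0}\cong q^*\Eis_{\beta-\varepsilon'} .
\end{equation}
We split the relative Quot scheme over $\cE$ into two parts.

Consider first the closed part where $S\cap L\neq0$. Here $S\cap L=L(-D)$, and we stratify by $\deg D$. Let $\bar S\subset W$ be the image of $S$. Then $S$ is given by a lifting of $\bar S\to W$ to $V/L(-D)$. As $\bar S$ is locally free, $\Ext^1(\bar S,L|_D)=0$. So the liftings form an affine space under $\Hom(\bar S,L|_D)$, whatever the extension class is. The contribution of each stratum is thus pulled back from $\cB$, and its Fourier transform vanishes on $\cE^\vee\setminus0$.

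On the open part where $S\cap L=0$, the sheaf $S$ embeds in $W$. Given $S\subset W$, an extension $V$ together with a lifting of $S$ is the same as an extension of $W/S$ by $L$. So this part is the vector bundle with fibre $\Ext^1(W/S,L)$ over the relative Quot scheme of $W$, and it maps linearly to $\cE$. The transposed map is $\Hom(L',W)\to\Hom(L',W/S)$. Hence the Fourier transform is the direct image of the constant sheaf on $\{(S,\eta)\,;\,\eta(L')\subset S\}$. For $\eta\neq0$, these $S$ correspond to the subsheaves of $W/\eta(L')$ of class $\beta-\varepsilon'$. This proves \eqref{eqn:fourier}.

\medskip\noindent\textbf{Step 2.} For $\deg L\ll0$, a general map $L\to V_0$ defines a point of $\cE^\circ$, and the composition
\begin{equation}\label{eqn:eta}
L\to V_0\xrightarrow{\ \theta\ }V_0\ox K\to W\ox K
\end{equation}
is non-zero. Indeed, if it were zero, the nilpotent map $\theta$ would kill $L$, whereas $V_0\ox L^{-1}$ is globally generated.

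Let $P_\cE$ be the intermediate extension to $\cE$ of the simple perverse sheaf obtained by pulling $P$ back to $\cE^\circ$. Restriction to $\cE^\circ$ shows that $[p^*\Eis_\beta:P_\cE]=[\Eis_\beta:P]$. The covector $p^*\theta$ lies in $\Ch(P_\cE)$, and its restriction to the fibre of $\cE\to\cB$ is \eqref{eqn:eta}. So $P_\cE$ is not pulled back from $\cB$. Therefore the simple object $\Phi(P_\cE)$ has non-zero restriction to $\cE^\vee\setminus0$. By \eqref{eqn:fourier}, this restriction is a shift of $q^*P'$ for a constituent $P'$ with the required multiplicities. Finally, $P'$ determines $\Phi(P_\cE)$ by intermediate extension, hence $P_\cE$, hence $P$.
\end{proof}

\begin{proposition}\label{prop:type}
Let $P$ be a constituent of type $\beta=(k,e)$ on $\Coh_{(n,d)}$.
\begin{enumerate}
\item We have $[\Eis_\beta:P]=1$, and $P$ is the only constituent of type $\beta$.
\item We have $2k\leq n$. If $2k=n$, then $2e+k(2g-2)-d\geq0$.
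\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. Let $n=0$. By Springer theory for torsion sheaves \cite[Section 3]{La2}, $\Eis_{(0,e)}$ is the intermediate extension of the local system given by the action of the symmetric group $\mathfrak S_d$ on subsets with $e$ elements. This representation is the sum of the irreducible representations $[d-s,s]$ for $0\leq s\leq\min(e,d-e)$, each taken once. So the constituent $[d-s,s]$ has type $(0,d-s)$, and both statements hold.

If $n>0$ and $k=0$, then \eqref{eqn:critical} and Proposition \ref{prop:zero} give $P=I_e$. If $k>0$, the constituent $P'$ of Lemma \ref{lem:fourier} lives on a stack of sheaves of rank $n-2$, and has type $\beta-\varepsilon'$. The numbers $n-2k$ and $2e+k(2g-2)-d$ are the same for $P$ and $P'$. So everything follows by induction; for uniqueness, apply the lemma to two constituents with the same $L$.
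\end{proof}

Automorphisms of the coefficient field $\CC$ preserve types, so they fix every constituent. The isotypic decomposition of each ${}^p\cH^i(\Eis_\beta)$ is therefore defined over $\QQ$. On a chart it is a decomposition of Hodge modules. This follows from the decomposition by strict support, and from the fact that the isotypic parts of a polarizable variation are sub-variations \cite[Section 4.2]{De}.

\section{Holomorphic forms on Quot schemes}\label{sec:forms}

\subsection{A distinguished covector}

Let $\beta=(k,e)$, with $k\geq1$, satisfy the conditions in Proposition \ref{prop:type}(2). Put $b=2e+k(2g-2)-d$. Choose a bundle $S_0$ of class $\beta$, and define $(V_0,\theta_0)$ as follows.
\begin{itemize}
\item If $2k<n$, choose a bundle $R$ of rank $n-2k$ and degree $-b$. Let $G=S_0\ox K$ and $V_0=S_0\oplus R\oplus G$.
\item If $2k=n$, choose a subsheaf $G\subset S_0\ox K$ of colength $b$. Let $V_0=S_0\oplus G$.
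\end{itemize}
In both cases $V_0$ has class $\alpha$, and $\theta_0$ is the composition $V_0\to G\subset S_0\ox K\subset V_0\ox K$.

\begin{lemma}\label{lem:covector}
The only subsheaf of class $\preceq\beta$ that satisfies \eqref{eqn:critical} for $\theta_0$ is $S_0$. There is a constituent $P_\beta$ of type $\beta$. It lies in ${}^p\cH^0(\Eis_\beta)$, and it is the only constituent of $\Eis_\beta$ whose singular support contains $(V_0,\theta_0)$.
\end{lemma}

\begin{proof}
A subsheaf $S$ that satisfies \eqref{eqn:critical} has rank at least $k$. Suppose that its rank is $k$. If $2k<n$, it contains the subbundle $S_0$, so it equals $S_0$. If $2k=n$, it is contained in $\ker\theta_0=S_0$, so it equals $S_0$ as soon as $\deg S\geq e$. This proves the first assertion. By Lemma \ref{lem:micro}(1), applied on a chart, some constituent of ${}^p\cH^0(\Eis_\beta)$ has $(V_0,\theta_0)$ in its singular support. A constituent with this property cannot occur in $\Eis_{\beta'}$ for $\beta'\prec\beta$. So if it occurs in $\Eis_\beta$ it has type $\beta$, and Proposition \ref{prop:type} shows that it is unique.
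\end{proof}

\subsection{A canonical section}

\begin{proposition}\label{prop:form}
Let $1\leq k\leq n/2$ and $0\leq\delta(\beta)\leq k^2(g-1)$. Then $P_\beta$ is defined and has full support. On a dense open set it is given by a sub-variation of $R^{\delta(\beta)}\pi_{\beta*}\QQ$ which contains a non-zero holomorphic form of top degree.
\end{proposition}

\begin{proof}
By \eqref{eqn:chi} we have $\chi(\beta,\alpha)\leq0$. If $2k=n$, then $\chi(\beta,\alpha)=-kb$, so $b\geq0$ and $P_\beta$ is defined. In this case let $R$ denote the class $-[\cO_Z]$ in $K$-theory, where $Z$ is a set of $b$ distinct points of $C$. If $2k<n$, then $\chi(S_0,R)=\chi(\beta,\alpha)\leq0$, because $\chi(S_0,S_0\ox K)=-\chi(S_0,S_0)$. By Hirschowitz's theorem we may then choose $S_0$ and $R$ with $\Hom(S_0,R)=0$. In both cases $R$ has rank $n-2k$ and degree $-b$.

Let $B$ be an affine chart through $V_0$. Let $\pi:M\to B$ be the base change of $\pi_\beta$, and let $x\in M$ be the point $S_0\subset V_0$. We construct a section of $\omega_M$ that is non-zero at $x$. Write $S\subset V$ for the universal sheaves on $M\x C$, which are locally free.

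\medskip\noindent\textbf{Step 1.} For classes $y,z$ in the $K$-theory of $M\x C$, put
\[
\lambda(y,z)=\big(\det R\pr_{M*}(y^\vee\ox z)\big)^{-1}\in\Pic M .
\]
This is additive in each variable, and Serre duality gives $\lambda(y,z)=\lambda(z,y\ox K)$. If $y$ and $z$ have rank zero, then $\lambda(y,z)$ depends only on their determinants. Indeed, if one of the two determinants is trivial, then $y^\vee\ox z$ lies in the third step of the filtration by codimension of support. Its direct image lies in the second step, so it has trivial determinant.

Write $\sim$ for equality modulo line bundles pulled back from $B$. The relative tangent complex of $\pi$ is $R\Hom(S,V/S)$, so $\omega_M\sim\lambda(S,V-S)$. Choose a line bundle $N_1$ on $C$ of degree $e+g-1$. Define classes $a,a'$ of rank $k$ on $B\x C$ by
\[
a=N_1+(k-1)\cO,\qquad V=R+a+a'\ox K .
\]
The line bundle $N_2=\det a'\ox K$ also has degree $e+g-1$, and $N_1\ox N_2$ does not depend on the choice of $N_1$. With $D=\det S$, we obtain
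\begin{align*}
\omega_M&\sim\lambda(S,R)\ox\lambda(S,a-S)\ox\lambda(a',S)\\
&\sim\lambda(S,R)\ox\lambda(S-a',\,a-S)\\
&=\lambda(S,R)\ox\lambda(D-\det a',\,N_1-D)\\
&\sim\lambda(S,R)\ox\lambda(D,N_1)\ox\lambda(D,N_2).
\end{align*}

\medskip\noindent\textbf{Step 2.} Each of the three factors has a section that is non-zero at $x$. Recall that a perfect complex of rank zero and amplitude $[0,1]$ defines a section of its inverse determinant, which is non-zero exactly where the complex is acyclic. We have $\chi(D,N_1)=\chi(D,N_2)=0$. For general $N_1$, both $\Hom(D,N_1)$ and $\Hom(D,N_2)$ vanish at $x$. This settles the last two factors.

If $2k=n$, then $\lambda(S,R)=\bigotimes_{z\in Z}\det S_z^\vee$. Since $S_0$ is a subbundle, the maps $\bigwedge^kV_z^\vee\to\det S_z^\vee$ are surjective at $x$. Their sources are globally generated, as $B$ is affine.

If $2k<n$, let $c=\dim\Ext^1(S_0,R)=-\chi(S_0,R)$. The map $\Ext^1(V_0,R)\to\Ext^1(S_0,R)$ is surjective. As $B$ is affine, we can choose $c$ classes in $H^1(B\x C,V^\vee\ox R)$ that induce a basis of $\Ext^1(S_0,R)$. They define a morphism
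\[
\cO_M^{\,c}[-1]\to R\pr_{M*}(S^\vee\ox R).
\]
Its cone has rank zero and amplitude $[0,1]$, and it is acyclic at $x$. This gives the required section of $\lambda(S,R)$.

\medskip\noindent\textbf{Step 3.} Line bundles on $B$ are globally generated, so we get $\sigma\in H^0(M,\omega_M)$ with $\sigma(x)\neq0$. Let $\cM'$ be the summand of $\cH^0\pi_+\omega_M$ that corresponds to $P_\beta$. By Lemmas \ref{lem:covector} and \ref{lem:micro}(2), the subsheaf $F_{-N}\cM'\subset\pi_*\omega_M$ is non-zero.

Since $\delta(\beta)\geq0$, the irreducible variety $M$ dominates $B$, so $\pi_*\omega_M$ is torsion-free. Hence $F_{-N}\cM'$ is non-zero at the generic point of $B$. This means that $P_\beta$ has full support, and that its general fibre contains a non-zero holomorphic form of degree $\delta(\beta)$.
\end{proof}

\subsection{Duality}

It remains to treat the types with $\chi(\beta,\alpha)>0$. Let $\iota:\Bun_\alpha\to\Bun_{\alpha^*}$ be the isomorphism $V\mapsto V^\vee$, where $\alpha^*=(n,-d)$.

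\begin{lemma}\label{lem:dual}
Let $\beta=(k,e)$ with $1\leq k<n/2$, and put $\beta^*=(k,-e-k(2g-2))$. Then $\iota_*P_\beta\cong P_{\beta^*}$ on $\Bun_{\alpha^*}$, and $\chi(\beta^*,\alpha^*)=-\chi(\beta,\alpha)$.
\end{lemma}

\begin{proof}
We first show that $\iota_*P_\beta$ is the restriction of a constituent. We may work over an open substack of $\Bun_\alpha$ of finite type. Let $\cQ_\gamma^\circ\subset\cQ_\gamma$ be the locus of subbundles, and let $\Eis^\circ_\gamma$ be the compactly supported direct image of its constant sheaf.

The locus in $\cQ_\gamma$ where $V/S$ has torsion of length $\ell$ is fibred over $\cQ^\circ_{\gamma+(0,\ell)}$. The fibre over a subbundle $\bar S$ is the smooth projective scheme of quotients of $\bar S$ of length $\ell$. It is dominated by the scheme of full flags of such quotients, which is obtained by repeatedly multiplying by $C$ and taking a projective bundle. So the cohomology of the fibres forms a constant local system. Hence $\Eis_\gamma$ is built by successive extensions from one shift of $\Eis_\gamma^\circ$ and from shifts of the $\Eis^\circ_{\gamma+(0,\ell)}$ with $\ell>0$. By descending induction on the degree, the constituents are exactly the composition factors of the complexes $\Eis^\circ_\gamma$. Passing to annihilators shows that $\iota$ matches these complexes for $\alpha$ and for $\alpha^*$. So $\iota_*P_\beta$ comes from a constituent $P^*$.

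On singular supports, $\iota$ acts by transposition, up to sign. By \eqref{eqn:critical} and Lemma \ref{lem:covector}, the rank of a constituent whose support meets the locus of bundles is the largest rank of a covector in its singular support over that locus. So $P^*$ has rank $k$. Moreover $\Ch(P^*)$ contains $(V_0^\vee,\theta_0^t)$, and the only subsheaf of rank $k$ that satisfies \eqref{eqn:critical} for $\theta_0^t$ is $(S_0\ox K)^\vee$. Its class is $\beta^*$, so this is the type of $P^*$. Finally,
\[
\chi\big((S_0\ox K)^\vee,V_0^\vee\big)=\chi(V_0,S_0\ox K)=-\chi(S_0,V_0).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We first define the variations $\bP_\beta$, over a small chart $B$. For $\beta=(k,e)\in\cW$ with $2k\leq n$, take the one given by Proposition \ref{prop:form}.

Let $\beta\in\cW$ with $2k>n$. The annihilator of a subbundle of class $\beta$ has class $\gamma=(n-k,e-d)$. Subbundles are dense in $\cQ_\beta$ and in $\cQ_\gamma$, so $\Quot_\beta(V)$ and $\Quot_\gamma(V^\vee)$ are birational for general $V$. By \eqref{eqn:W}, Proposition \ref{prop:form} applies to $\gamma$ and $\alpha^*$. It gives a variation $\bP_\beta\subset H^{\delta(\beta)}(\Quot_\gamma(V^\vee))$. Choose a smooth projective family that dominates the two families birationally. Both cohomologies inject in its cohomology, and they have the same holomorphic forms. So the irreducible local system $\bP_\beta$ meets $H^{\delta(\beta)}(\Quot_\beta(V))$, and hence is contained in it.

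Now let $P$ be a constituent with full support, other than the constant sheaf $I_0$, and let $\beta'$ be its type. Then $P$ has positive rank, and $\delta(\beta')\geq0$ since $\pi_{\beta'}$ is dominant. If $\chi(\beta',\alpha)\leq0$, then $\beta'\in\cW$ and $P$ gives $\bP_{\beta'}$. If $\chi(\beta',\alpha)>0$, then the rank of $P$ is less than $n/2$, by Proposition \ref{prop:type}. By Lemma \ref{lem:dual}, $\iota_*P=P_\gamma$ with $\chi(\gamma,\alpha^*)<0$, and $\pi_\gamma$ is dominant. These $\gamma$ are exactly the classes that arise in the previous paragraph. So the $\bP_\beta$ correspond bijectively to the non-constant constituents with full support. In particular they are absolutely irreducible, non-trivial and pairwise non-isomorphic.

Let $f:\cX\to B$ be the family of the spaces $\frM_\tau(V;r,m)$. The Quot schemes with $k\geq1$ are the case $\tau\gg0$, and those with $k=0$ are a point or empty. By Proposition \ref{prop:flips}, every irreducible summand of the semisimple local system $R^if_*\CC$ is trivial or is one of the $\bP_\beta$. The isotypic decomposition is then of the form stated. To identify $U_\beta$, apply Proposition \ref{prop:criterion}(1) to the family $\cY$ of the $\Quot_\beta(V)$; the fibre product is spanned by $C$ by Proposition \ref{prop:fibre}. For $U_0$ take $\beta=(0,0)$, so that $\cY=B$ and $\bP=\QQ$.
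\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only countably many families $\cX\to B$ occur, so a very general $V$ is Hodge generic for all of them. Let $X$ be the fibre of one of them over $V$. The space $\cF^cH^i(X)$ is stable under monodromy. By Theorem \ref{thm:structure}, it is the sum of its isotypic parts for $\QQ$ and for the $\bP_\beta$. Each of these variations contains a holomorphic form of top degree on a family $\cY$ of Quot schemes, and $\cY\x_B\cX$ is spanned by $C$. By Proposition \ref{prop:criterion}(2), each isotypic part lies in $\cN^cH^i(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:not}]
Put $\delta=\delta(\beta)>0$. Then $F^\delta\bP_\beta$ is a non-zero proper subbundle. It is not flat, because $\bP_\beta$ is absolutely irreducible. So the period map of $\bP_\beta$ is not constant. The Tannakian category generated by $H^1(C)$ has countably many isomorphism classes of objects, so it does not contain the very general fibre of $\bP_\beta$. But it contains the cohomology of every smooth projective variety motivated by $C$.
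\end{proof}

We end with the cases that remain open. For $\tau\leq2g-2-d/n$, the obstruction groups in Proposition \ref{prop:flips} need not vanish, and we control neither the singularities nor the flips. For special bundles $V$, the variations $\bP_\beta$ may acquire new Hodge sub-structures, about which the monodromy says nothing. Finally, the hypothesis on the powers of $C$ is needed. By \cite{BFP}, the class of the scheme of quotients of $V$ of length $n$ is a sum of Tate twists of products of symmetric powers of $C$, one of which is $C^n$. So the conclusion of Theorem \ref{thm:main} for all $n$ implies the hypothesis, by the additivity argument of \cite[Section 2.3]{MOS}. A proof for every curve would thus contain the generalized Hodge Conjecture for all abelian varieties.

\end{document}
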